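\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pt}{\partial}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ub}{\underline u}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\par\nopagebreak\smallskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Quaternionic Monge--Amp\`ere equations]{A short proof of the subsolution theorem for quaternionic Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

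\begin{abstract}
We give a short proof of Zhu's theorem: on a smooth bounded domain, the Dirichlet problem for the quaternionic Monge--Amp\`ere equation has a unique smooth plurisubharmonic solution whenever it has a smooth subsolution. The mixed and the pure normal boundary estimates come from one lemma, proved by differentiating along an affine vector field with quaternion-linear part. The argument uses no boundary coordinates, distance-function barriers, quadratic gradient terms or mixed discriminants.
\end{abstract}
\maketitle

\section{Introduction}

Quaternionic Monge--Amp\`ere equations arise in the Calabi problem of HKT geometry \cite{AV}. Their Dirichlet problem on general domains of $\HH^n$ was solved by Zhu \cite{Zhu}. The purpose of this paper is to give a simpler proof of his theorem.

We first recall the earlier work. The real and complex equations were solved on strictly convex and strictly pseudoconvex domains in \cite{CNS1} and \cite{CKNS}. Guan and Spruck \cite{GS} and Guan \cite{Guan} replaced the condition on the boundary by the existence of a subsolution. In $\HH^n$, Alesker \cite{A2} obtained smooth solutions on balls and asked about strictly pseudoconvex domains. Zhu answered this by adapting the barriers of \cite{Guan,GL}. His method has recently been carried over to flat quotients \cite{MZ} and to $k$-Hessian equations \cite{MZZ}. Pidaparthy and Rubinstein \cite{PR} treat convex constant-coefficient equations invariant under an orthogonal group that is transitive on the sphere, such as $Sp(n)$. Their theorem applies to the equation below when $f$ is constant, but does not allow dependence on $(q,u)$.

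The difficulty lies in the second derivatives on the boundary. In \cite{Zhu} the equation is differentiated along vector fields with variable coefficients. This creates error terms containing $D^2u$, which are absorbed by adding squares of first derivatives to the barrier and applying inequalities for mixed discriminants. The computation is done once for the mixed derivatives and again, at greater length, for the normal one.

In our proof these error terms never appear. The difference $w$ of the solution and a subsolution vanishes on the boundary, so there the derivative $Yw$ depends only on the normal component of the field $Y$. That component can be matched, up to a quadratic error at a given point, by an affine field whose linear part is quaternion-linear and of rank at most one. Such a field commutes with the equation up to a constant. The resulting Lemma~\ref{lem:touch} gives the mixed estimate when $Y$ is tangent and the normal estimate when $Y$ is normal. Also, the openness step of the continuity method supplies a strict subsolution, which makes $w$ a barrier on the whole domain. So nothing has to be localized.

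Several of the ideas are borrowed. Differentiating along affine symmetries goes back to \cite{CNS1,CNS3} and to Krylov; see \cite{DS} for holomorphic affine fields and \cite{PR} for the role of $Sp(n)$. Working at the point where the tangential Hessian is smallest is Trudinger's idea \cite{Tr}, also used in \cite{Guan,Zhu}. That a subsolution can be perturbed to a strict one is well known; see \cite[Remark 2.1]{JTY}. Our contribution is the reduction of both boundary estimates to Lemma~\ref{lem:touch}, and its short global proof. Beyond linear algebra and linear elliptic theory, we quote only the Evans--Krylov theorem, which is used after the $C^2$ estimate is complete.

Write $Q(u)=(\pt^2u/\pt\bar q_i\pt q_j)$ for the quaternionic Hessian and $\det_\HH$ for the Moore determinant, and abbreviate quaternionic plurisubharmonic to psh.

\begin{thm}[Zhu]\label{thm:main}
Let $\Omega\subset\HH^n$ be a bounded domain with smooth boundary and let $\varphi\in C^\infty(\pt\Omega)$. Let $f=f(q,z)\in C^\infty(\Ob\times\RR)$ satisfy $f>0$ and $f_z\ge0$. Suppose that a psh function $\ub\in C^\infty(\Ob)$ satisfies
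\[
\det\nolimits_\HH Q(\ub)\ge f(q,\ub)\ \text{ in }\Omega,\qquad \ub=\varphi\ \text{ on }\pt\Omega .
\]
Then there is exactly one psh function $u\in C^\infty(\Ob)$ with
\begin{equation}\label{eq:MA}
\det\nolimits_\HH Q(u)=f(q,u)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\pt\Omega .
\end{equation}
\end{thm}

As in \cite{Zhu}, this answers Alesker's question.

\begin{cor}\label{cor:spc}
If $\Omega$ is strictly pseudoconvex, then \eqref{eq:MA} has a unique psh solution in $C^\infty(\Ob)$ for all $f$ and $\varphi$ as above.
\end{cor}

\begin{rmk}
The arXiv version of \cite{Zhu} prints the hypothesis as $\ub\in C^\infty(\Omega)$, but its proof uses derivatives of $\ub$ on $\pt\Omega$, and \cite{MZ,MZZ} state it on the closure. Regularity at the boundary is needed. Take $\Omega=\{|q_1|^4+|q_2|^2<1\}\subset\HH^2$, $f=1$ and $\varphi=0$. The function $|q_1|^2-\sqrt{1-|q_2|^2}$ has real Hessian $\ge I$ and is a subsolution in $C^\infty(\Omega)\cap C(\Ob)$. But any $u\in C^2(\Ob)$ vanishing on $\pt\Omega$ has $Q(u)_{11}=0$ at $(0,1)$, so $\det_\HH Q(u)\le0$ there.
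\end{rmk}

Section 2 rewrites the equation with real matrices. Section 3 contains all the estimates except that of the pure normal derivative. Section 4 proves that one and finishes the proof of Theorem~\ref{thm:main}. Section 5, which is needed only for Corollary~\ref{cor:spc}, recalls the construction of a subsolution.

\section{Quaternionic linear algebra}

We regard $\HH^n$ as a right $\HH$-vector space of columns, and identify it with $\RR^{4n}$ with the inner product $\ip\xi\eta=\re(\xi^*\eta)$. The symbols $\det$ and $\tr$ refer to real $4n\times4n$ matrices. Let $e_0,\dots,e_3$ be the quaternions $1,\mathbf i,\mathbf j,\mathbf k$, and put $J_r\xi=\xi e_r$. The eight maps $\pm J_r$ form a group of orthogonal matrices. A real matrix is \emph{$\HH$-linear} if it commutes with them. For any real matrix $S$, the average
\[
\Pi S=\frac14\sum_{r=0}^3J_r^TSJ_r
\]
is $\HH$-linear, and cyclicity of the trace gives
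\begin{equation}\label{eq:trace}
\tr(MS)=\tr(M\,\Pi S)\qquad\text{whenever $M$ is $\HH$-linear.}
\end{equation}
For a real function $u$ put $Hu=\Pi(D^2u)$. This matrix is symmetric, and $\tr Hu=\Delta u$.

We recall the standard relation between $Hu$ and $Q(u)$ (cf.\ \cite{MZZ}). With $q_i=\sum_l x_i^le_l$, we have $Q(u)_{ij}=\sum_{l,m}e_l\bar e_m\,u_{x_i^lx_j^m}$; the conjugated variable labels the rows. Expanding in the orthonormal basis $(\bar e_r)$ of $\HH$ gives
\[
\re(\bar\xi_ie_l\bar e_m\xi_j)=\ip{\bar e_l\xi_i}{\bar e_m\xi_j}=\sum_r\ip{\xi_ie_r}{e_l}\ip{\xi_je_r}{e_m}.
\]
Hence
\[
\xi^*Q(u)\xi=\sum_rD^2u(\xi e_r,\xi e_r)=4\ip{Hu\,\xi}{\xi}.
\]
The middle term is the Laplacian of $u$ along the line $q+\xi\HH$. So a $C^2$ function $u$ is psh exactly when $Hu\ge0$, and $4Hu$ is the real matrix of $\xi\mapsto Q(u)\xi$. A hyperhermitian matrix is unitarily diagonalizable with $n$ real eigenvalues, whose product is its Moore determinant \cite{A1}. Each of them occurs four times in the real matrix, so $\det(4Hu)=(\det_\HH Q(u))^4$. For psh functions, the equation in \eqref{eq:MA} is therefore equivalent to
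\begin{equation}\label{eq:real}
Hu>0,\qquad \log\det Hu=g(q,u),\qquad\text{where } g=4\log(4^{-n}f),\quad g_z\ge0 .
\end{equation}

When $Hu>0$, the matrix $a=(Hu)^{-1}$ is positive definite and $\HH$-linear. By \eqref{eq:trace}, the linearization of $\log\det H$ at $u$ is
\[
L\psi=\tr(a\,H\psi)=\tr(a\,D^2\psi).
\]
For a vector field $X$ we write $Xu=\ip X{\nabla u}$.

\begin{lem}\label{lem:affine}
Let $u$ be smooth with $Hu>0$, and let $X(q)=X_0+Aq$ with $A$ an $\HH$-linear matrix. Then
\[
L(Xu)=X(\log\det Hu)+2\tr A .
\]
\end{lem}

\begin{proof}
We have $D^2(Xu)=X(D^2u)+A^TD^2u+D^2u\,A$. Multiply by $a$ and take the trace. The first term gives $X(\log\det Hu)$. Since $Aa$ is $\HH$-linear, \eqref{eq:trace} shows that each of the other two gives $\tr(Aa\,D^2u)=\tr(Aa\,Hu)=\tr A$.
\end{proof}

\section{$C^1$ estimates and the first $C^2$ estimates}

We begin by setting up the continuity method. Put
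\[
\cA=\{u\in C^\infty(\Ob): Hu>0\text{ on }\Ob,\ u=\varphi\text{ on }\pt\Omega\},\qquad
\Phi(u)=\log\det Hu-g(q,u).
\]
By hypothesis $\ub\in\cA$ and $\theta:=\Phi(\ub)\ge0$. We shall solve $\Phi(u)=t\theta$ in $\cA$ for all $t\in[0,1]$, starting from $t=1$.

\begin{lem}\label{lem:open}
The set $\Phi(\cA)$ is open in $C^\infty(\Ob)$ for the $C^1$ norm.
\end{lem}

\begin{proof}
Fix $\alpha\in(0,1)$. The derivative of $\Phi$ at $u\in\cA$ is $L-g_z(q,u)$. As $g_z\ge0$, it is an isomorphism from $\{\psi\in C^{2,\alpha}(\Ob):\psi|_{\pt\Omega}=0\}$ onto $C^\alpha(\Ob)$ \cite[Theorem 6.14]{GT}. Apply the inverse function theorem. The solutions obtained are smooth, because by Schauder theory a $C^{2,\alpha}(\Ob)$ solution of an elliptic Dirichlet problem with smooth data lies in $C^\infty(\Ob)$ \cite[Chapters 6 and 17]{GT}.
\end{proof}

In particular there is $v\in\cA$ with $\Phi(v)=\theta+\delta$ for some constant $\delta>0$. This is our strict subsolution. Fix $\varepsilon>0$ so small that
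\begin{equation}\label{eq:strict}
Hv\ge2\varepsilon I,\qquad \log\det(Hv-\varepsilon I)\ge g(q,v)+\theta\qquad\text{on }\Ob .
\end{equation}
Fix also $\rho\in C^\infty(\Ob)$ such that $\rho>0$ in $\Omega$, $\rho=0$ on $\pt\Omega$, and $\nu:=\nabla\rho$ is the inner unit normal on $\pt\Omega$.

Now let $t\in[0,1]$ and let $u\in\cA$ solve $\Phi(u)=t\theta$, that is,
\[
\log\det Hu=G(q,u),\qquad G(q,z):=g(q,z)+t\theta(q).
\]
Put $w=u-v$ and $\cT=\tr a$. Since $w$ vanishes on the boundary,
\begin{equation}\label{eq:normal}
\nabla w=\tau\nu\quad\text{on }\pt\Omega,\qquad \tau:=w_\nu .
\end{equation}
Below, $C$, $C_i$ and $c$ are positive constants that depend only on $\Omega,\rho,f,\ub,v,\varepsilon$, and not on $t$ or $u$.

\step{Step 1. The barrier and the $C^1$ estimate.}

By \eqref{eq:strict} and the concavity of $\log\det$,
\[
G(q,v)\le\log\det(Hv-\varepsilon I)\le\log\det Hu+\tr\big(a(Hv-\varepsilon I-Hu)\big).
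\]
In other words,
\begin{equation}\label{eq:Lw0}
Lw\le-\varepsilon\cT+G(q,u)-G(q,v).
\end{equation}
The right side is negative wherever $w<0$, so $w$ has no negative minimum. Thus $u\ge v$. Since $\Delta u>0$, the function $u$ also lies below the harmonic extension of $\varphi$. Therefore
\[
0\le w\le C\ \text{ in }\Ob,\qquad 0\le\tau\le C\ \text{ on }\pt\Omega .
\]
It follows that $c\le\det Hu\le C$, and then $\cT\ge4n(\det a)^{1/4n}\ge c$. Hence \eqref{eq:Lw0} gives
\begin{equation}\label{eq:Lw}
Lw\le(C_0w-\varepsilon)\,\cT .
\end{equation}

\begin{lem}\label{lem:barrier}
Let $\psi\in C^2(\Ob)$ and $K>0$. If $\psi\le0$ on $\pt\Omega$ and $L\psi\ge-K\cT$ wherever $\psi>0$, then $\psi\le CKw$ on $\Ob$.
\end{lem}

\begin{proof}
We may take $K=1$. Let $R=\max_{\Ob}|q|$. Where $\psi>0$ we have $L(\psi+|q|^2)\ge\cT>0$. So $\psi\le0$ at a maximum point of $\psi+|q|^2$, and hence $\psi\le R^2$ everywhere.

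Let $\beta=(2+C_0R^2)/\varepsilon$, and suppose that $\psi-\beta w$ has a positive maximum. It is attained at an interior point, where $0\le\beta w<\psi\le R^2$. There \eqref{eq:Lw} gives
\[
0\ge L(\psi-\beta w)\ge(-1-C_0R^2+\beta\varepsilon)\,\cT=\cT>0,
\]
which is absurd.
\end{proof}

Let $\zeta$ be a constant unit vector. Differentiating the equation gives $Lu_\zeta=G_\zeta+G_zu_\zeta$, which is at least $-C\cT$ wherever $u_\zeta>0$. Lemma~\ref{lem:barrier}, applied to $u_\zeta-\max_{\pt\Omega}|\nabla u|$, yields
\begin{equation}\label{eq:C1}
\|u\|_{C^1(\Ob)}\le C .
\end{equation}

\step{Step 2. Reduction of the $C^2$ estimate to the boundary.}

Differentiate once more. By concavity and \eqref{eq:C1},
\[
Lu_{\zeta\zeta}\ge G_{\zeta\zeta}+2G_{\zeta z}u_\zeta+G_{zz}u_\zeta^2+G_zu_{\zeta\zeta}\ge-C\cT\qquad\text{wherever }u_{\zeta\zeta}>0 .
\]
Lemma~\ref{lem:barrier}, applied to $u_{\zeta\zeta}-\max_{\pt\Omega}|D^2u|$, bounds the eigenvalues of $D^2u$ from above. Their sum is positive, so
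\begin{equation}\label{eq:C2red}
\max_{\Ob}|D^2u|\le C\big(1+\max_{\pt\Omega}|D^2u|\big).
\end{equation}

\step{Step 3. Tangential and mixed derivatives on the boundary.}

Differentiating \eqref{eq:normal} along the boundary gives
\begin{equation}\label{eq:tan}
D^2w(\zeta,\zeta')=\tau\,D^2\rho(\zeta,\zeta')\qquad\text{for $\zeta,\zeta'$ tangent to }\pt\Omega .
\end{equation}
This bounds the tangential derivatives. The remaining ones are handled by the following lemma.

\begin{lem}\label{lem:touch}
Let $Y$ be a vector field and $h$ a function, both of norm at most $K$ in $C^2(\Ob)$. Suppose that $Yw\le h$ on $\pt\Omega$, with equality at a point $p$. Then
\[
D^2w(Y,\nu)\le CK\qquad\text{at }p .
\]
\end{lem}

\begin{proof}
Let $\eta=DY(p)^T\nu(p)$, and define
\[
A\xi=\nu(p)\,(\eta^*\xi),\qquad X(q)=Y(p)+A(q-p).
\]
The map $A$ is $\HH$-linear, $|A|\le CK$, and
\[
\ip{A\xi}{\nu(p)}=\re(\eta^*\xi)=\ip{DY(p)\xi}{\nu(p)}\qquad\text{for all }\xi .
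\]
So the function $\ip{X-Y}{\nu}$ vanishes at $p$ together with its gradient. By \eqref{eq:normal} and Taylor's formula,
\[
Xw-Yw=\tau\ip{X-Y}{\nu}\le C_1K|q-p|^2\qquad\text{on }\pt\Omega .
\]
Hence the function
\[
\psi=Xw-h-C_1K|q-p|^2
\]
is nonpositive on $\pt\Omega$ and vanishes at $p$.

Lemma~\ref{lem:affine} and \eqref{eq:C1} give $|L(Xu)|\le CK$. The function $\psi-Xu$ has $C^2$ norm at most $CK$. Therefore $L\psi\ge-CK\cT$, and Lemma~\ref{lem:barrier} gives $\psi\le CKw$. Both sides vanish at $p$, so at that point
\[
D^2w(Y,\nu)+\ip{A\nu}{\nabla w}-h_\nu=\psi_\nu\le CK\tau .
\]
The second and third terms on the left are bounded by $CK$, and $\tau\le C$.
\end{proof}

Let $\zeta$ be a unit vector tangent to $\pt\Omega$ at $p$. The fields $Y=\pm(\zeta-\ip\zeta\nu\nu)$ satisfy $Yw=0$ on $\pt\Omega$. So the lemma with $h=0$ gives $|D^2w(\zeta,\nu)|\le C$ at $p$. Together with \eqref{eq:tan}, this shows that
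\begin{equation}\label{eq:split}
D^2u=S_0+u_{\nu\nu}\,\nu\nu^T\quad\text{with }|S_0|\le C\qquad\text{on }\pt\Omega .
\end{equation}

\section{The pure normal derivative}

It remains to bound $u_{\nu\nu}$. For $q\in\pt\Omega$ let $E_q=\{\xi:\nu(q)^*\xi=0\}$, the orthogonal complement of $\nu(q)\HH$. This space is tangent to $\pt\Omega$ and invariant under each $J_r$. So \eqref{eq:tan} gives
\begin{equation}\label{eq:levi}
\ip{Hu\,\xi}\xi=\ip{Hv\,\xi}\xi+\tau\ip{H\rho\,\xi}\xi\qquad\text{for }\xi\in E_q .
\end{equation}

\begin{lem}\label{lem:lower}
We have $\ip{Hu\,\xi}\xi\ge c|\xi|^2$ for all $q\in\pt\Omega$ and $\xi\in E_q$.
\end{lem}

\begin{proof}
There is nothing to prove if $n=1$. Otherwise, let $m>0$ be the minimum of $\ip{Hu\,\xi}\xi$ over $q\in\pt\Omega$ and unit vectors $\xi\in E_q$, and let it be attained at $(p,\xi_0)$. We may assume $m\le\varepsilon$. On $\Ob$ define
\[
\xi=\xi_0-\nu\,(\nu^*\xi_0),\qquad b=-\ip{H\rho\,\xi}\xi,\qquad h=\ip{Hv\,\xi}\xi-m|\xi|^2 .
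\]
These have $C^2$ norms at most $C$. Moreover $\xi(q)\in E_q$ for $q\in\pt\Omega$, and $\xi(p)=\xi_0$. By \eqref{eq:levi},
\[
h-b\,w_\nu=\ip{Hu\,\xi}\xi-m|\xi|^2\ge0\quad\text{on }\pt\Omega,\qquad\text{with equality at }p .
\]
Lemma~\ref{lem:touch} with $Y=b\nu$ gives $b(p)\,w_{\nu\nu}(p)\le C$.

By \eqref{eq:strict}, $b(p)\tau(p)=h(p)\ge2\varepsilon-m\ge\varepsilon$. As $0\le\tau\le C$, we get $b(p)\ge c$, and so $u_{\nu\nu}(p)\le C$. By \eqref{eq:split}, the positive definite matrix $Hu(p)$ then has trace at most $C$. Its determinant is at least $c$. So its least eigenvalue is bounded below by a positive constant, and therefore so is $m$.
\end{proof}

Fix any $q\in\pt\Omega$. The vectors $\nu e_r$ form an orthonormal basis of $\nu\HH$, so $P=4\Pi(\nu\nu^T)$ is the orthogonal projection onto $\nu\HH$. By \eqref{eq:split},
\[
Hu=\Pi S_0+\tfrac14u_{\nu\nu}P .
\]
The polynomial $s\mapsto\det(\Pi S_0+sP)$ has degree four and coefficients bounded by $C$. Its leading coefficient is the determinant of the quadratic form $Hu$ restricted to $E_q$, read as $1$ if $n=1$. By Lemma~\ref{lem:lower} this is at least $c$. The value of the polynomial at $s=u_{\nu\nu}/4$ is $\det Hu\in(0,C]$. Hence $|u_{\nu\nu}|\le C$.

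Combining this with \eqref{eq:C1}, \eqref{eq:C2red}, \eqref{eq:split} and $\det Hu\ge c$, we obtain
\begin{equation}\label{eq:C2}
\|u\|_{C^2(\Ob)}\le C,\qquad Hu\ge cI .
\end{equation}

To conclude we use the Evans--Krylov theorem up to the boundary, in the following form (\cite{Kr}, \cite{CKNS}; see also \cite[Section 17.8]{GT}).

\begin{thm}\label{thm:EK}
Let $F$ be a smooth concave function, with positive definite derivative, on an open convex set of real symmetric matrices, and let $\mathcal K$ be a compact subset of that set. Let $\Omega$ be a smooth bounded domain and $\varphi\in C^\infty(\pt\Omega)$. Suppose that $u\in C^\infty(\Ob)$ satisfies $u|_{\pt\Omega}=\varphi$, $D^2u(\Ob)\subset\mathcal K$ and $\|F(D^2u)\|_{C^2(\Ob)}\le M$. Then $\|u\|_{C^{2,\alpha}(\Ob)}\le M'$, where $\alpha\in(0,1)$ and $M'$ depend only on $F,\mathcal K,\Omega,\varphi$ and $M$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
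The set of $t\in[0,1]$ with $t\theta\in\Phi(\cA)$ contains $1$, and it is open by Lemma~\ref{lem:open}. The function $F(S)=\log\det\Pi S$ is concave on $\{\Pi S>0\}$, and its derivative is $(\Pi S)^{-1}>0$ by \eqref{eq:trace}. Since $F(D^2u)=G(q,u)$, the bounds \eqref{eq:C2} and Theorem~\ref{thm:EK} give a $C^{2,\alpha}(\Ob)$ estimate independent of $t$. So along any convergent sequence of parameters, a subsequence of the solutions converges in $C^2(\Ob)$ to a $C^{2,\alpha}(\Ob)$ solution with $Hu\ge cI$. This limit is smooth by Schauder theory. The set is thus also closed, and it contains $t=0$. By \eqref{eq:real}, this proves existence.

If $u_0$ and $u_1$ are psh solutions, both lie in $\cA$, and so does $u_s=(1-s)u_0+su_1$ for $0\le s\le1$. Integrating $\frac{d}{ds}\Phi(u_s)$ shows that $\psi=u_1-u_0$ satisfies
\[
\tr(\tilde a\,D^2\psi)-\tilde c\,\psi=0,\qquad \tilde a=\int_0^1(Hu_s)^{-1}ds>0,\qquad \tilde c=\int_0^1g_z(q,u_s)\,ds\ge0 .
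\]
As $\psi=0$ on $\pt\Omega$, the maximum principle gives $\psi=0$.
\end{proof}

\section{Subsolutions on strictly pseudoconvex domains}

The construction in this section is standard; compare \cite{CKNS,Zhu}. Strict pseudoconvexity means that near each boundary point $\Omega$ has a smooth strictly psh defining function, negative inside. Applying the computation \eqref{eq:tan} to that function shows that $-H\rho$ is positive definite on every $E_q$.

\begin{proof}[Proof of Corollary~\ref{cor:spc}]
Put $r_0=-\rho+k\rho^2$. On $\pt\Omega$ we have $Hr_0=-H\rho+\frac k2P$, which is positive definite for large $k$. Fix such a $k$. Then choose $d\in(0,1/k)$ so small that $Hr_0>0$ on the collar $U=\{\rho\le d\}$. On $\{\rho=d\}$ the function $r_0$ equals a negative constant $-2\gamma$.

Let $\chi$ be smooth, convex and nondecreasing, with $\chi(s)=s$ near $0$ and $\chi$ constant on $(-\infty,-\gamma]$. Extend $\chi(r_0)$ from $U$ to $\Ob$ by that constant. The result $r_1$ is smooth and psh, vanishes on $\pt\Omega$, and has $Hr_1\ge cI$ on a smaller collar. Take $\kappa\in C_c^\infty(\Omega)$ equal to $1$ on a neighborhood of the complement of this smaller collar. For small $\mu>0$, the function $r=r_1+\mu\kappa|q|^2$ has $Hr>0$ on $\Ob$ and vanishes on $\pt\Omega$. In particular $r\le0$.

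Extend $\varphi$ smoothly to $\Ob$ and put $\ub=\varphi+sr$ with $s>0$. Then $f(q,\ub)\le f(q,\varphi)$, while the least eigenvalue of $H\ub$ tends uniformly to infinity with $s$. So $\ub$ is a subsolution for large $s$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
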